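\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Lan}{\mathcal L_{\mathrm{an}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ac}{ac}

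\begin{document}
\title[Tropicalization of $p$-adic sparse systems]{Tropicalization of sparse polynomial systems over $p$-adic fields with arbitrary residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14T10; Secondary 11S05, 14G20, 03C10, 12H10, 32P05}
\keywords{Fewnomial, tropicalization, valuation vector, Teichm\"uller representative, Tate--Voloch theorem, rigid subanalytic set, analytic difference field}

\begin{abstract}
Let $K$ be a discretely valued field of characteristic zero and residue characteristic $p$.
We prove that the isolated solutions in $K$ of a polynomial system have a number of valuation vectors which is bounded in terms of $p$, the ramification index of $K$, and the numbers of variables and monomials.
The degrees, the coefficients and the residue field are arbitrary.
In particular the tropical hypersurfaces of the equations may overlap, and the number of solutions is unbounded.
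We also give a polyhedral version in positive dimension, and we show that the dependence on the ramification index is necessary.
The proof combines quantifier elimination for rigid subanalytic sets with quantifier elimination for Witt vectors with Frobenius.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $K$ be a field of characteristic zero with a discrete valuation $v$ such that $v(p)=1$ for a prime $p$.
Let $Y$ be the subvariety of the $n$-dimensional torus defined by Laurent polynomials in which at most $m$ distinct monomials occur.
The theory of fewnomials \cite{Khovanskii} seeks to bound the complexity of $Y$ in terms of $n$ and $m$, without reference to the degrees.
This paper is about such bounds for the valuation vectors $v(x)=(v(x_1),\dots,v(x_n))$ of the points of $Y$.

For $n=1$, the Newton polygon shows that a non-zero polynomial has at most $m-1$ valuations of roots.
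A similar count applies to $n$ equations in $n$ variables whose tropical hypersurfaces meet transversally.
Without transversality, the valuations of the roots depend on cancellations which the tropical hypersurfaces do not record.
The problem of counting them in this degenerate case was raised by Koiran, Portier and Rojas \cite{KPR}.

When the residue field is finite, one can avoid the difficulty by counting the roots themselves.
This gives nothing uniform in the residue field, and nothing at all over the maximal unramified extension of $\Q_p$.
Consider for example the system
\begin{equation}\label{eq:TV}
x_1^N=1,\qquad x_2^N=1,\qquad x_3=c_0+c_1x_1+c_2x_2
\end{equation}
over that field, with $N$ prime to $p$.
All its roots are rational, and there can be $N^2$ of them.
The finiteness of the set of their valuations as $N$ varies, even for fixed $c_0,c_1,c_2$, is a case of the theorem of Tate and Voloch on linear forms in roots of unity \cite{TV}.

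Informally, our results say the following:
\begin{enumerate}[(i)]
\item As long as the ramification is bounded, a system with few monomials has few valuation vectors, however degenerate it is.
\item This fails when the ramification is unbounded.
\end{enumerate}

Here is the precise statement (Theorem \ref{thm:main}).
We say that $K$ has \emph{ramification index} $d$ if $v(K^*)=\frac1d\Z$.
A root is \emph{isolated} if it is an irreducible component of the zero set over an algebraic closure.

\begin{thm*}
For every prime $p$ and all positive integers $e,n,m$, there is a constant $C(p,e,n,m)$ with the following property.
Let $K$ be a discretely valued field of characteristic zero, residue characteristic $p$ and ramification index at most $e$.
Consider any system of Laurent polynomials in $n$ variables, with coefficients in any extension of $K$, in which at most $m$ distinct monomials occur.
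Then its isolated roots in $(K^*)^n$ have at most $C(p,e,n,m)$ distinct valuation vectors.
\end{thm*}

We deduce this from a statement which is valid in every dimension (Theorem \ref{thm:structure} and Lemma \ref{lem:contains}).
Let $F$ denote the completion of the maximal unramified extension of $\Q_p$.

\begin{thm*}
Given $p,e,n,m$, there are a constant $C$ and a finite set $\Lambda\subset\Z^m$ with the following property.
Let $K$ be an extension of $F$ of degree at most $e$, and let $Y$ be defined by linear combinations over $K$ of monomials $x^{a_1},\dots,x^{a_m}$.
Then there is a set $P\subset\R^n$ such that
\begin{enumerate}[(i)]
\item $P$ contains $v(Y(K))$ and is contained in the tropical variety of $Y$;
\item $P$ is a union of at most $C$ convex sets, each given by at most $C$ equations and inequalities comparing a linear form $\gamma\mapsto\sum_l\lambda_l\langle a_l,\gamma\rangle$, where $\lambda\in\Lambda$, with a rational number.
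\end{enumerate}
\end{thm*}

Algebraic subgroups of the torus are cut out by at most $n$ binomials.
So our bounds are uniform over all of them, and we obtain the following consequences (Section \ref{sec:applications}).

\begin{cor*}
Let $K$ be as in the first theorem.
\begin{enumerate}[(i)]
\item Let $X$ be a subvariety of the $n$-dimensional torus defined over $K$ by polynomials of degree at most $\delta$, and let $g$ be another such polynomial.
For every coset $H$ of an algebraic subgroup, $v(g)$ takes a bounded number of values on the isolated $K$-points of $X\cap H$.
The bound depends only on $p,e,n,\delta$.
\item If a non-zero polynomial in $K[x]$ can be computed with $s$ additions and any number of multiplications, then the number of valuations of its roots in $K^*$ is bounded in terms of $p,e,s$.
\end{enumerate}
\end{cor*}

\medskip
\paragraph{\textbf{Discussions and related works}}
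Degree-independent bounds for the number of roots over $\Q_p$ go back to Denef and van den Dries \cite{DvdD} and to Lipshitz \cite{Lipshitz88}.
The idea of regarding the exponents as parameters of an analytic family is theirs, and we use it in Section \ref{sec:sparse}.
Explicit bounds over finite extensions of $\Q_p$ are the subject of the works of Lenstra \cite{Lenstra} and Rojas \cite{Rojas}.
Any such bound must grow with the residue field.
The groups $G_\eps$ of Section \ref{sec:settings} are a variant of groups introduced in \cite[\S 8]{Lenstra}.

A count of valuation vectors over $\C_p$ by mixed cells appears in \cite[\S 2]{Rojas}.
Example \ref{ex:wild} shows that a count of this kind needs a hypothesis such as transversality.
In the degenerate case, Koiran, Portier and Rojas \cite{KPR} bounded the number of valuation vectors over $\C_p$ for $m\le n+1$, and for $m=n+2$ when the exponents are in general position.
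They asked whether degenerate systems can have more valuation vectors than transverse systems with the same supports.
Example \ref{ex:wild} shows that they can have arbitrarily many more, and our first theorem shows that, for fixed $p,n,m$, this is possible only through unbounded ramification.
We know of no earlier bound for general systems which is independent of both the degrees and the residue field.

Describing a family of tropicalizations by the valuations of finitely many functions of the parameters is a standard use of quantifier elimination.
We follow Yu \cite[\S 9]{Yu} in applying Lipshitz's theorem \cite{Lipshitz93} for this purpose; see also Ducros \cite{Ducros}.
The description of unramified torsion points by an equation involving Frobenius, and its use for $p$-adic distances and for uniformity statements, are found in the works of Scanlon \cite{Scanlon98,Scanlon06}.
The theorem on analytic difference fields that we need is due to Rideau \cite{Rideau}.

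Our results have two limitations.
The constants are not explicit, so they have no bearing on the polynomial bounds which are related in \cite{KPR} to the complexity of the permanent.
Moreover, we do not determine how fast the number of valuation vectors of all roots over $\C_p$ can grow with the degree.
We show only that it can grow like a power of the logarithm of the degree, and that for coefficients of bounded ramification it is sublinear in the number of roots (Corollary \ref{cor:all_roots}).

\medskip
\paragraph{\textbf{Outline of the paper}}
In Section \ref{sec:settings}, we write the points of bounded ramification in the form $p^\gamma\omega u$, where $\omega$ is a root of unity of order prime to $p$ and $u$ stays in a fixed disc around $1$.
The three factors are treated by different methods.

In Section \ref{sec:generic}, we show that away from finitely many hyperplanes, a rigid subanalytic set is a union of fibers of the valuation map.

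In Section \ref{sec:teichmuller}, we use Frobenius to prove that these hyperplanes take boundedly many positions when $\omega$ varies.

In Section \ref{sec:section}, we combine the two results in an induction on the dimension.
It describes the intersection of a subanalytic set with the group of points $p^\gamma$.

In Section \ref{sec:sparse}, we eliminate the factor $u$ and prove the two theorems above.

In Section \ref{sec:applications}, we derive the corollaries and give the example with unbounded ramification.

\section{Basic settings}\label{sec:settings}

This section fixes the notation and introduces the groups in which we look for roots.

Fix a prime $p$.
Let $k$ be an algebraic closure of $\mathbb F_p$, let $\cO_F=W(k)$ be its ring of Witt vectors, and put $F=\cO_F[1/p]$.
Denote by $\sigma$ the Frobenius automorphism of $F$, and by $\mu\subset F^*$ the group of roots of unity of order prime to $p$.
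Reduction identifies $\mu$ with $k^*$.

Choose a complete algebraically closed valued extension $\Omega$ of $F$ with $v(\Omega^*)=\R$ and $v(p)=1$.
Let $\cO$ be its valuation ring and $\fm$ the maximal ideal.
For $e\ge1$, let $\cK_e$ be the set of fields $K$ with $F\subset K\subset\Omega$ and $[K:F]\le e$.
Every such field is complete and totally ramified over $F$.

The group $\cO^*$ is divisible.
So there is a homomorphism
\[\R\longrightarrow\Omega^*,\qquad\gamma\longmapsto p^\gamma,\]
with $p^1=p$ and $v(p^\gamma)=\gamma$.
We fix one and call it the \emph{cross-section}.
Both $v$ and the cross-section are applied to tuples coordinatewise.

\begin{defin}
For a rational number $\eps>0$, put
\[U_\eps=\{u\in\Omega\mid v(u-1)\ge\eps\},\qquad G_\eps=p^\R\cdot\mu\cdot U_\eps\subset\Omega^*.\]
\end{defin}

\begin{lem}[cf.\ {\cite[Lemma 8.3]{Lenstra}}]\label{lem:contains}
For every $K\in\cK_e$, we have $K^*\subset G_{1/e^2}$.
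\end{lem}
\begin{proof}
Put $d=[K:F]$.
Let $x\in K^*$ and $\gamma=v(x)\in\frac1d\Z$.
The unit $xp^{-\gamma}$ is algebraic over $F$, so its residue lies in $k^*$.
Hence $x=p^\gamma\omega u$ with $\omega\in\mu$ and $u\in1+\fm$.
As $u^d\in K$, we have $v(u^d-1)\ge1/d$.
Write $d=p^sd'$ with $d'$ prime to $p$.
Then $v(u^{p^s}-1)=v(u^d-1)$, and $(u-1)^{p^s}\equiv u^{p^s}-1$ modulo $p\cO$.
It follows that $p^sv(u-1)\ge1/d$, so $v(u-1)\ge1/d^2$.
\end{proof}

\begin{defin}
An \emph{arrangement} in $\R^m$ is a finite set of affine hyperplanes.
Two points belong to the same \emph{face} if, for each of the hyperplanes, they both lie on it or both lie strictly on the same side of it.
The faces which are open in $\R^m$ are the \emph{chambers}.
For $\Lambda\subset\Z^m\setminus0$, a \emph{$\Lambda$-arrangement} is one whose hyperplanes have equations $\langle\lambda,\delta\rangle=\theta$ with $\lambda\in\Lambda$ and $\theta\in\Q$.
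\end{defin}

Faces are convex, and an arrangement of $C$ hyperplanes has at most $3^C$ faces.

\section{Subanalytic sets and generic fibers of the valuation}\label{sec:generic}

We recall here the quantifier elimination theorem for rigid subanalytic sets, and we apply it to the fibers of $v\colon(\Omega^*)^m\to\R^m$.

Let $\Lan$ be the language with a field sort and a value sort, interpreted as $\Omega$ and $\R\cup\{\infty\}$.
It contains the field operations, with $0^{-1}=0$, the addition and the order of the value sort, and the map $v$.
For every series
\[f\in\Z_p\langle\xi_1,\dots,\xi_a\rangle[\![\rho_1,\dots,\rho_b]\!],\]
it also contains the function defined by $f$ on $\cO^a\times\fm^b$, extended by zero.
The angle brackets denote restricted power series, that is, series whose coefficients tend to zero.
By a \emph{term} we mean a function $\Omega^s\to\Omega$ obtained by composing these functions and the field operations.
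By a \emph{formula} we mean a formula of $\Lan$, interpreted in $\Omega$.

\begin{thm}[{\cite[Theorem 3.8.2]{Lipshitz93}}, {\cite[Theorem 4.5.15]{CL}}]\label{thm:QE}
Every formula is equivalent to a formula without quantifiers.
In particular, a formula in field variables $y$ and value variables $\delta\in\R^m$ is equivalent to a boolean combination of inequalities
\begin{equation}\label{eq:atomic}
\langle\lambda,\delta\rangle+v(\tau(y))\le v(\tau'(y)),
\end{equation}
where $\lambda\in\Z^m$ and $\tau,\tau'$ are terms.
\end{thm}

\begin{rem}\label{rem:closed}
The value of a series $f$ as above at a point of $\cO^a\times\fm^b$ is a limit of values of polynomials over $\Z_p$.
So every closed subfield of $\Omega$ is stable under all terms, and every isometric isomorphism between closed subfields commutes with them.
\end{rem}

\begin{lem}\label{lem:generic}
Let $\varphi(z,y)$ be a formula in field variables $z=(z_1,\dots,z_m)$ and $y$.
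There are finitely many pairs $(\lambda_i,\tau_i)$, where $\lambda_i\in\Z^m\setminus0$ and $\tau_i(y)$ is a term, with the following property.
Let $y$ be a tuple of elements algebraic over $F$, and let $Q$ be a chamber of the arrangement formed by the hyperplanes
\[\langle\lambda_i,\delta\rangle=v(\tau_i(y)),\qquad\text{for those $i$ with }\tau_i(y)\ne0.\]
Then the truth value of $\varphi(z,y)$ is the same for all $z\in(\Omega^*)^m$ with $v(z)\in Q$.
\end{lem}
\begin{proof}
Consider the sets
\begin{align*}
E^+_y&=\{\delta\in\R^m\mid\exists z\ (v(z)=\delta\wedge\varphi(z,y))\},\\
E^-_y&=\{\delta\in\R^m\mid\exists z\ (v(z)=\delta\wedge\neg\varphi(z,y))\}.
\end{align*}
By Theorem \ref{thm:QE}, they are described by finitely many inequalities \eqref{eq:atomic}.
Such an inequality does not depend on $\delta$ if $\lambda=0$ or $\tau(y)\tau'(y)=0$.
We take the pairs $(\lambda,\tau'\tau^{-1})$ coming from the inequalities with $\lambda\ne0$.
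Then $E_y^+$ and $E_y^-$ are unions of faces of the arrangement in the statement.
It remains to show that no chamber $Q$ is contained in both.

Suppose that $Q\subset E_y^+\cap E_y^-$.
As $Q$ is open, it contains a point $\delta$ such that $1,\delta_1,\dots,\delta_m$ are linearly independent over $\Q$.
Choose $z,z'$ with $v(z)=v(z')=\delta$ such that $\varphi(z,y)$ is true and $\varphi(z',y)$ is false.
The field $L=F(y)$ has its value group in $\Q$.
So for every Laurent polynomial $g=\sum g_\nu T^\nu$ over $L$, the non-zero terms of $g(z)$ have distinct valuations, and the same holds for $g(z')$.
Therefore
\[v(g(z))=\min_\nu\big(v(g_\nu)+\langle\nu,\delta\rangle\big)=v(g(z')).\]
Thus $z\mapsto z'$ defines an isometric $L$-isomorphism $L(z)\to L(z')$, which extends to the closures of these fields in $\Omega$.
By Remark \ref{rem:closed}, the tuples $(z,y)$ and $(z',y)$ satisfy the same quantifier-free formulas.
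This contradicts Theorem \ref{thm:QE} applied to $\varphi$.
\end{proof}

\section{Valuations at roots of unity}\label{sec:teichmuller}

The aim of this section is the following finiteness statement.
Its uniformity in $y$ is essential for what follows.

\begin{prop}\label{prop:teichmuller}
Let $\tau(y,w)$ be a term, where $y=(y_1,\dots,y_s)$ and $w=(w_1,\dots,w_r)$, and let $e\ge1$.
There is a constant $C$ such that for every $K\in\cK_e$ and every $y\in K^s$, the set
\[\{v(\tau(y,w))\mid w\in\mu^r\}\]
has at most $C$ elements.
\end{prop}

We need a second structure, in which $\mu$ is definable.
Put $\Z_\infty=\Z\cup\{\infty\}$.
Let $\mathbf F$ be the valued field $F$, with its residue field $k$ and its value set $\Z_\infty$, equipped with $\sigma$ and with the functions on the sets $\cO_F^a$ defined by restricted power series.
Let $\mathbf S$ be the disjoint union of the field $k$ and of $(\Z_\infty,+,<)$, with no relation between the two sorts.
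For $N\ge1$, define
\[\ac_N\colon F\longrightarrow W_N(k)=k^N,\qquad x\longmapsto xp^{-v(x)}\bmod p^N,\qquad\ac_N(0)=0.\]

\begin{thm}[Rideau {\cite[\S 6]{Rideau}}]\label{thm:Rideau}
Let $D\subset F^s\times k^r\times\Z_\infty$ be definable in $\mathbf F$.
There are an integer $N$, a finite tuple $t$ of functions $F^s\to F$, and a set $D'$ definable with parameters in $\mathbf S$, such that
\[(y,\alpha,\delta)\in D\iff\big(\ac_N(t(y)),\alpha,v(t(y)),\delta\big)\in D'.\]
\end{thm}

This is the elimination of field quantifiers in the language with angular components, applied to the main example of \cite{Rideau}.
The auxiliary sorts there are the value group and the rings $W_N(k)$.
Their structure is definable in $\mathbf S$: the ring operations and $\sigma$ are polynomial in Witt coordinates, $\sigma$ acts trivially on the value group, and the analytic functions are polynomial modulo $p^N$.

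\begin{lem}\label{lem:orthogonal}
Let $h\colon B\times(k^*)^r\to\Z_\infty$ be a function definable in $\mathbf F$, where $B\subset F^s$.
Then the number of values of $h(y,\cdot)$ is bounded independently of $y\in B$.
\end{lem}
\begin{proof}
Apply Theorem \ref{thm:Rideau} to the graph of $h$.
Every set definable in $\mathbf S$ is a finite union of products of a set definable in $k$ with a set definable in $\Z_\infty$.
Indeed, such unions include the sets given by atomic formulas, and they are stable under boolean operations and projections.
Say that $D'$ is a union of $C$ products.
Then for every $y\in B$, the graph of $h(y,\cdot)$ is a union of $C$ sets $V_j\times I_j$, with $V_j\subset k^r$ and $I_j\subset\Z_\infty$.
If $V_j\times I_j$ is non-empty and contained in the graph of a function, then $I_j$ is a single point.
So $h(y,\cdot)$ takes at most $C$ values.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:teichmuller}]
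We may fix the degree $d=[K:F]\le e$.
Then $K=F(\pi)$, where $\pi$ satisfies an Eisenstein equation
\[\pi^d=p(b_0+b_1\pi+\dots+b_{d-1}\pi^{d-1}),\qquad b_i\in\cO_F,\quad b_0\in\cO_F^*.\]
Identify $K$ with $F^d$ by the basis $1,\pi,\dots,\pi^{d-1}$.
Its valuation ring becomes $\cO_F^d$, its maximal ideal becomes $p\cO_F\times\cO_F^{d-1}$, and
\[d\cdot v\Big(\sum x_i\pi^i\Big)=\min_i\,(d\cdot v(x_i)+i).\]
In these coordinates, the field operations of $K$ are definable in $\mathbf F$, uniformly in $b=(b_i)$.

The same is true for the function defined by a series $f\in\Z_p\langle\xi\rangle[\![\rho]\!]$.
To see this, take tuples of variables $B,X,X'$ and consider the ring
\[R=\Z_p\langle B,X,X'\rangle[T]\Big/\Big(T^d-p\sum_{i<d}B_iT^i\Big).\]
It is $p$-adically complete, and free over $\Z_p\langle B,X,X'\rangle$ with basis $1,T,\dots,T^{d-1}$.
Substitute
\[\xi_j=\sum_{i<d}X_{ji}T^i,\qquad\rho_j=pX'_{j0}+\sum_{0<i<d}X'_{ji}T^i.\]
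The $\rho_j$ lie in the ideal $(p,T)$, whose $d$-th power is contained in $pR$.
So $f(\xi,\rho)$ converges in $R$.
Its $d$ coordinates are restricted power series, and they compute the coordinates of the values of $f$ on $K$.

By composition, $d\cdot v(\tau(y,w))\in\Z_\infty$ is a function of $b$, of the coordinates of $y$ and of $w\in F^r$ which is definable in $\mathbf F$.

Finally, we have
\[\mu=\{w\in\cO_F^*\mid\sigma(w)=w^p\}.\]
Indeed, the elements of $\mu$ satisfy this equation.
An element $u\ne1$ of $1+p\cO_F$ does not, because $v(u^p-1)>v(u-1)=v(\sigma(u)-1)$.
So the Teichm\"uller map $k^*\to\mu$, $\alpha\mapsto[\alpha]$, is definable in $\mathbf F$.
We conclude by applying Lemma \ref{lem:orthogonal} to the function $(b,y,\alpha)\mapsto d\cdot v(\tau(y,[\alpha]))$.
\end{proof}

\section{Polyhedrality along the cross-section}\label{sec:section}

The cross-section is not a symbol of either of our two languages.
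Nevertheless, the two previous sections are enough to control the pullback of a subanalytic set by it.

\begin{thm}\label{thm:section}
Let $\varphi(z,y,w)$ be a formula in tuples of field variables $z,y,w$ of lengths $m,s,r$, and let $e\ge1$.
There are a constant $C$ and a finite set $\Lambda\subset\Z^m\setminus0$ with the following property.
For every $K\in\cK_e$ and every $y\in K^s$, there is a $\Lambda$-arrangement $\cH$ of at most $C$ hyperplanes such that, for all $w\in\mu^r$, the set
\[S(y,w)=\{\delta\in\R^m\mid\varphi(p^\delta,y,w)\}\]
is a union of faces of $\cH$.
\end{thm}

Note that $\cH$ does not depend on $w$.

\begin{proof}
We argue by induction on $m$, for all formulas and all $e$ simultaneously.
For $m=0$ there is nothing to prove.
Let $m\ge1$, and let $(\lambda_i,\tau_i(y,w))$ be the pairs given by Lemma \ref{lem:generic} for $\varphi$.

\medskip
\noindent\emph{Step 1.}
We first make some choices which do not depend on $K$ or $y$.
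For each $i$, write $\lambda_i=g_i\ell_{i0}$, where $g_i$ is a positive integer and $\ell_{i0}\in\Z^m$ is primitive.
Complete $\ell_{i0}$ to a basis $\ell_{i0},\dots,\ell_{i,m-1}$ of $\Z^m$, and let $\beta_{i0},\dots,\beta_{i,m-1}$ be the dual basis.
Put
\[\Pi_i\colon\R^m\longrightarrow\R^{m-1},\qquad\delta\longmapsto\big(\langle\ell_{ij},\delta\rangle\big)_{1\le j<m}.\]
For $t\in\Omega^*$ and $\beta\in\Z^m$, write $t^\beta=(t^{\beta_1},\dots,t^{\beta_m})\in(\Omega^*)^m$.
Define a formula in $z'=(z'_1,\dots,z'_{m-1})$, $(y,t)$ and $w$ by
\[\varphi_i\big(z',(y,t),w\big)=\varphi\Big(t^{\beta_{i0}}\prod_{1\le j<m}(z'_j)^{\beta_{ij}},\ y,\ w\Big).\]
Let $C_i$ and $\Lambda_i\subset\Z^{m-1}\setminus0$ be given by the induction hypothesis for $\varphi_i$ and the integer $e_i=e\cdot e!\cdot g_i$.
Let $\Lambda$ consist of the $\lambda_i$ and of the pullbacks of the elements of $\Lambda_i$ by $\Pi_i$, for all $i$.

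\medskip
\noindent\emph{Step 2.}
Now fix $K\in\cK_e$ and $y\in K^s$.
Let $\Theta_i$ be the set of finite values of $v(\tau_i(y,w))$ for $w\in\mu^r$.
By Proposition \ref{prop:teichmuller}, its cardinality is at most a constant $C'_i$ independent of $K$ and $y$.
By Remark \ref{rem:closed}, we have $\tau_i(y,w)\in K$, so $\Theta_i\subset\frac1{e!}\Z$.
Let $\cH_0$ be the arrangement of the hyperplanes
\[P_{i,\theta}=\{\delta\in\R^m\mid\langle\lambda_i,\delta\rangle=\theta\},\qquad\theta\in\Theta_i.\]
By Lemma \ref{lem:generic}, for every $w\in\mu^r$, each chamber of $\cH_0$ is either contained in $S(y,w)$ or disjoint from it.

\medskip
\noindent\emph{Step 3.}
Consider one of the hyperplanes $P_{i,\theta}$ and put $t=p^{\theta/g_i}$.
Since $t^{e!\,g_i}\in p^\Z$, the field $K(t)$ belongs to $\cK_{e_i}$.
For $\delta\in P_{i,\theta}$ and $\delta'=\Pi_i(\delta)$, we have
\[\delta=\frac{\theta}{g_i}\,\beta_{i0}+\sum_{1\le j<m}\delta'_j\beta_{ij}.\]
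As the cross-section is a homomorphism, it follows that
\begin{equation}\label{eq:wall}
\delta\in S(y,w)\iff\varphi_i\big(p^{\delta'},(y,t),w\big).
\end{equation}
The induction hypothesis gives a $\Lambda_i$-arrangement $\cH_{i,\theta}$ of at most $C_i$ hyperplanes in $\R^{m-1}$ such that, for every $w\in\mu^r$, the truth value of the right-hand side of \eqref{eq:wall} is constant on each face.

Let $\cH$ be the union of $\cH_0$ and of the pullbacks $\Pi_i^{-1}\cH_{i,\theta}$.
It is a $\Lambda$-arrangement of at most $\sum_iC'_i(1+C_i)$ hyperplanes.
Let $Q$ be a face of $\cH$ and let $w\in\mu^r$.
Either $Q$ lies in a chamber of $\cH_0$, or it lies in some $P_{i,\theta}$ and is mapped by $\Pi_i$ into a face of $\cH_{i,\theta}$.
By Step 2 in the first case, and by \eqref{eq:wall} in the second, $Q$ is contained in $S(y,w)$ or disjoint from it.
\end{proof}

\section{Tropicalization of sparse systems}\label{sec:sparse}

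We now apply Theorem \ref{thm:section} to polynomial systems.

Let $a_1,\dots,a_m\in\Z^n$.
A system of equations in the monomials $x^{a_l}$ spans a vector space of dimension at most $m$.
So, allowing zero equations, we may always write it as
\begin{equation}\label{eq:system}
\sum_{l=1}^mc_{il}\,x^{a_l}=0,\qquad i=1,\dots,m.
\end{equation}
When the $c_{il}$ lie in $\Omega$, we denote by $Y\subset(\Omega^*)^n$ its set of solutions and by $Y^0$ the finite set of its isolated solutions.
As $\Omega$ is algebraically closed and non-trivially valued, $Y^0$ is also the set of isolated points of $Y$ for the valuation topology.
The set $v(Y)$ is the tropical variety of the system.
Put
\[A\colon\R^n\longrightarrow\R^m,\qquad\gamma\longmapsto\big(\langle a_l,\gamma\rangle\big)_l.\]

\begin{thm}\label{thm:structure}
Fix $p,e,n,m$ and a rational number $\eps>0$.
There are a constant $C$ and a finite set $\Lambda\subset\Z^m\setminus0$ with the following property.
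Consider a system \eqref{eq:system} with arbitrary exponents and with coefficients in a field $K\in\cK_e$.
Let $Z$ be either $Y$ or $Y^0$.
Then
\[v(Z\cap G_\eps^n)=A^{-1}(\Sigma),\]
where $\Sigma$ is a union of faces of a $\Lambda$-arrangement of at most $C$ hyperplanes.
\end{thm}

With $\eps=1/e^2$ and $P=v(Y\cap G_\eps^n)$, this gives the second theorem of the introduction, in view of Lemma \ref{lem:contains}.
For the proof, we express the monomials on $U_\eps^n$ by finitely many terms (cf.\ \cite{DvdD,Lipshitz88}).

\begin{lem}\label{lem:powers}
There are a positive integer $q$, depending only on $p$ and $\eps$, and a term $\Psi(\alpha,u)$, such that $\Psi(a,u)=u^{qa}$ for all $a\in\Z$ and $u\in U_\eps$.
\end{lem}
\begin{proof}
For $u\in1+\fm$, we have $v(u^p-1)\ge\min\big(p\,v(u-1),\,1+v(u-1)\big)$.
So there is a power $q$ of $p$ such that $u^q\in1+p^2\cO$ for all $u\in U_\eps$.
Since $v(p^{2j}/j!)\ge j$, the series
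\[f(\alpha,\xi)=\sum_{j\ge0}\frac{p^{2j}}{j!}\,\alpha(\alpha-1)\cdots(\alpha-j+1)\,\xi^j\]
belongs to $\Z_p\langle\alpha,\xi\rangle$.
For $a\in\Z$ and $\xi\in\cO$, we have $f(a,\xi)=(1+p^2\xi)^a$.
Put $\Psi(\alpha,u)=f\big(\alpha,(u^q-1)/p^2\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Write the coordinates of the exponents as $a_{lj}=q\alpha_{lj}+r_{lj}$, with $\alpha_{lj}\in\Z$ and $0\le r_{lj}<q$.
There are finitely many possible matrices $(r_{lj})$, so we may fix one.
Consider the terms
\[M_l(\alpha,u)=\prod_{j=1}^nu_j^{r_{lj}}\,\Psi(\alpha_{lj},u_j),\]
in which $\alpha=(\alpha_{lj})$ is now regarded as a tuple of variables.
Put $y=(c,\alpha)$, and let $\psi(u;z,y,w)$ be the formula
\[u\in U_\eps^n\quad\wedge\quad\bigwedge_{i=1}^m\ \sum_{l=1}^mc_{il}\,z_l\,w_l\,M_l(\alpha,u)=0.\]
The condition $u\in U_\eps^n$ is a formula because $\eps$ is rational.

If $Z=Y$, let $\varphi(z,y,w)$ be the formula $\exists u\,\psi$.
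If $Z=Y^0$, let it be the formula
\[\exists u\ \exists\eta\ne0\ \Big[\psi(u)\wedge\forall u'\Big(\big(\psi(u')\wedge\textstyle\bigwedge_jv(u'_j-u_j)>v(\eta)\big)\to u'=u\Big)\Big],\]
which says that the set defined by $\psi$ has an isolated point.
In both cases, $\varphi$ depends only on $p,n,m,\eps$ and $(r_{lj})$.
Let $C$ and $\Lambda$ be given by Theorem \ref{thm:section} for $\varphi$ and $e$.

For the system under consideration, the tuple $y=(c,\alpha)$ has its entries in $K$.
Let $\cH$ be the corresponding arrangement.
For $\omega\in\mu^n$, put $\omega^A=(\omega^{a_l})_l\in\mu^m$.
Let $x=p^\gamma\omega u$, with $\gamma\in\R^n$, $\omega\in\mu^n$ and $u\in U_\eps^n$.
By Lemma \ref{lem:powers},
\[x^{a_l}=p^{\langle a_l,\gamma\rangle}\,\omega^{a_l}\,M_l(\alpha,u).\]
So $x\in Y$ if and only if $\psi(u;p^{A\gamma},y,\omega^A)$ holds.
The coset $p^\gamma\omega U_\eps^n$ is open in $(\Omega^*)^n$.
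Hence $x\in Y^0$ if and only if $u$ is an isolated solution of this condition.
Since $v(x)=\gamma$, we obtain in both cases
\[v(Z\cap G_\eps^n)=A^{-1}\Big(\bigcup_{\omega\in\mu^n}S(y,\omega^A)\Big).\]
All the sets $S(y,\omega^A)$ are unions of faces of the same arrangement $\cH$, and therefore so is their union.
\end{proof}

\begin{cor}\label{cor:count}
In the setting of Theorem \ref{thm:structure}, the set $v(Y^0\cap G_\eps^n)$ has at most $3^C$ elements.
\end{cor}
\begin{proof}
This set is finite, and it is a union of at most $3^C$ sets $A^{-1}(Q)$, where $Q$ is a face.
Each of them is a finite convex subset of $\R^n$, so it has at most one point.
\end{proof}

\begin{rem}
The last argument is the reason for letting $\gamma$ range over $\R^n$ and $u$ over a polydisc in $\Omega^n$, even if one is interested only in $K$-rational roots.
A convex set with finitely many lattice points can still have arbitrarily many of them.
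\end{rem}

It remains to pass to arbitrary residue fields and coefficients.

\begin{thm}\label{thm:main}
There is a constant $C(p,e,n,m)$ with the following property.
Let $K$ be a discretely valued field of characteristic zero, residue characteristic $p$ and ramification index at most $e$.
For every system \eqref{eq:system} with coefficients in an extension of $K$, the isolated solutions in $(K^*)^n$ have at most $C(p,e,n,m)$ valuation vectors.
\end{thm}
\begin{proof}
Let $C(p,e,n,m)$ be the bound of Corollary \ref{cor:count} for $\eps=1/e^2$.
By Lemma \ref{lem:contains}, the theorem holds when $K\in\cK_e$ and the coefficients lie in $K$.

Let $K$ be arbitrary.
Choose a basis $(b_j)$ of the $K$-vector space spanned by the coefficients, and write each equation as $f_i=\sum_jb_jf_{ij}$, with $f_{ij}$ over $K$.
The system $(f_{ij})$ involves no new monomials and has the same solutions in $(K^*)^n$.
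Its zero set is contained in that of $(f_i)$, so an isolated $K$-rational solution of $(f_i)$ remains isolated.
Thus we may assume that the coefficients lie in $K$.

The field $K$ embeds in a complete discretely valued field with the same value group and an algebraically closed residue field $k'$ (\cite[Chapter 0, 10.3.1]{EGA}).
We may replace $K$ by this field.
Then $K$ is generated over $F'=W(k')[1/p]$ by a root of an Eisenstein polynomial of some degree $d\le e$ (\cite[Chapter II, \S 5]{Serre}).

Fix $d$ and the exponents $a_1,\dots,a_m$.
By the semicontinuity of fiber dimension, the pairs $(c,x)$ such that $x$ is an isolated solution of \eqref{eq:system} form a constructible set defined over $\Q$.
Consider the assertion that for every Eisenstein polynomial of degree $d$, and all coefficients $c$ in the extension which it defines, the isolated solutions in this extension have at most $C(p,e,n,m)$ valuation vectors.
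In the coordinates used in the proof of Proposition \ref{prop:teichmuller}, it is a first order sentence in the language of valued fields.
We have shown that it holds in $F$.
By the Ax--Kochen--Ershov theorem for unramified henselian fields (see \cite{AJ}), $F$ and $F'$ are elementarily equivalent, since their value groups are both $\Z$ and their residue fields are algebraically closed of characteristic $p$.
So it holds in $F'$.
\end{proof}

\section{Applications and the role of ramification}\label{sec:applications}

We collect some consequences of Theorem \ref{thm:main}, and then show that its bound must depend on $e$.
In the first three corollaries, $K$ is any field as in that theorem.

\begin{cor}\label{cor:distances}
Let $f_1,\dots,f_s,g$ be Laurent polynomials over $K$ in $n$ variables, in which at most $m$ distinct monomials occur.
Let $Z\subset(K^*)^n$ be the set of isolated $K$-rational solutions of $f_1=\dots=f_s=0$.
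Then the cardinalities of the sets
\[\{v(g(x))\mid x\in Z\}\qquad\text{and}\qquad\{v(x-x')\mid x,x'\in Z\}\]
are bounded in terms of $p,e,n,m$.
\end{cor}
\begin{proof}
If $x\in Z$ and $g(x)\ne0$, then $(x,g(x))$ is an isolated solution of the system obtained by adding the equation $x_{n+1}=g(x)$.
So the first set has at most $C(p,e,n+1,m+1)+1$ elements.
For the second set, apply this to two copies of the system in variables $x,x'$ and to each of the polynomials $x_j-x'_j$.
\end{proof}

\begin{cor}\label{cor:subgroups}
Let $X$ be a subvariety of the $n$-dimensional torus defined over $K$ by polynomials of degree at most $\delta$, and let $g$ be a polynomial over $K$ of degree at most $\delta$.
Let $H$ be a coset of an algebraic subgroup.
Then the number of values of $v(g)$ on the isolated $K$-points of $X\cap H$ is bounded in terms of $p,e,n,\delta$.
\end{cor}
\begin{proof}
We may assume that $H$ has a $K$-point.
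Then it is defined by at most $n$ equations $x^a=c$ with $c\in K^*$, and Corollary \ref{cor:distances} applies with $m=\binom{n+\delta}{n}+n$.
\end{proof}

Take for $X$ the whole torus and for $H$ the group of $N$-torsion points, with $N$ prime to $p$.
Letting $N$ vary, we recover the Tate--Voloch theorem for torsion of order prime to $p$ and polynomials over finite extensions of $F$, as in \eqref{eq:TV}.

We say that $f\in K[x]$ has \emph{additive complexity} at most $s$ if there are polynomials $g_0=x,g_1,\dots,g_s$ such that
\begin{equation}\label{eq:additive}
g_j=c_j\prod_{i<j}g_i^{a_{ij}}+c'_j\prod_{i<j}g_i^{b_{ij}}\quad(1\le j\le s),\qquad f=c\prod_{i\le s}g_i^{a_i},
\end{equation}
with constants in $K$ and non-negative integer exponents.

\begin{cor}\label{cor:additive}
If $f\in K[x]$ is non-zero and has additive complexity at most $s$, then the number of valuations of its roots in $K^*$ is bounded in terms of $p,e,s$.
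\end{cor}
\begin{proof}
In \eqref{eq:additive}, replace $g_0,\dots,g_s$ by variables and $f$ by $0$.
We obtain a system with at most $3s+1$ monomials.
Its solutions in affine space correspond bijectively to the roots of $f$, so they are all isolated.
Divide the solutions with $g_0\ne0$ into $2^s$ classes according to which of $g_1,\dots,g_s$ vanish.
In each class, set these variables to zero and apply Theorem \ref{thm:main} in the remaining ones.
\end{proof}

The next corollary concerns all the isolated roots, with no restriction on their ramification.

\begin{cor}\label{cor:all_roots}
For every positive integer $L$, there is a constant $C_L$, depending only on $p,e,n,m,L$, with the following property.
For every system \eqref{eq:system} over a field $K\in\cK_e$, at most $C_L$ non-empty fibers of the map $v\colon Y^0\to\R^n$ have cardinality at most $L$.
Consequently,
\[\#v(Y^0)\le C_L+\frac{\#Y^0}{L}.\]
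\end{cor}
\begin{proof}
The points of $Y^0$ are algebraic over $K$.
As $K$ is complete, conjugate points have the same valuation vector.
So a point in a fiber of cardinality at most $L$ is defined over a field in $\cK_{eL}$.
By Lemma \ref{lem:contains}, it lies in $G_\eps^n$ for $\eps=1/(eL)^2$.
Now apply Corollary \ref{cor:count}.
\end{proof}

\begin{ex}\label{ex:wild}
Let $N\ge1$ and consider the system
\[x_1^{p^N}=1,\qquad x_2=x_1-1,\]
which has four monomials and coefficients in $\Z$.
Its solutions in the torus are the points $(\zeta,\zeta-1)$, where $\zeta$ is a root of unity of order $p^i$ with $1\le i\le N$.
They have the $N$ distinct valuation vectors
\[\Big(0,\ \frac1{p^{i-1}(p-1)}\Big),\qquad1\le i\le N.\]
All of them are defined over an extension of $\Q_p$ of ramification index $e=p^{N-1}(p-1)$.
Taking $r$ copies of the system in separate variables, we get
\[C(p,e,2r,3r+1)\ge N^r\ge(\log_pe)^r\]
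for these values of $e$.
So the dependence on $e$ in Theorem \ref{thm:main} and the dependence on $\eps$ in Corollary \ref{cor:count} are both necessary.
In particular, no bound independent of the degree holds over $\C_p$.
\end{ex}

\begin{rem}
For any system with the same supports as in Example \ref{ex:wild}, the first tropical hypersurface is a vertical line and the second is a tropical line.
If they meet transversally, they meet in one point.
So with these supports, transverse systems have one valuation vector over $\C_p$, while degenerate systems can have $N$.
This gives a negative answer to the question in \cite[\S 1.1]{KPR} of whether the two maxima always agree.
\end{rem}

\end{document}
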